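\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}

\begin{document}

\title{Exact exponent of macroscopic quantum tunneling in two-component Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exponent of macroscopic quantum tunneling in a trapped two-component Bose gas from the many-body Schr\"odinger equation, in the mean-field limit of large particle number $N$. No collective coordinate, WKB ansatz, or saddle-point approximation is assumed. When the escaping wave is absorbed at the exit of the barrier, a metastable condensate is proved to decay exponentially in time at the rate $\exp[-NB+o(N)]$, where $B$ is twice the least Euclidean action needed to transport the densities through the barrier. For degenerate configurations, the same action gives matching upper and lower bounds on the exponent of the level splitting. These results hold for barriers of any height. Near a generic limit of metastability we evaluate $B$ in closed form, including the effective mass.
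\end{abstract}

\maketitle

\section{INTRODUCTION}

Two Bose-Einstein condensates that repel each other strongly can share a cigar-shaped trap in more than one way. They may lie side by side, in a symmetry-breaking state (SBS), or one may flank the other, in a symmetry-preserving state (SPS). Passing between these arrangements moves a finite fraction of the atoms, so the mixture is a natural setting for macroscopic quantum tunneling (MQT).

Kasamatsu, Yasui, and Tsubota found numerically that either arrangement can be metastable, and they estimated its decay rate \cite{KYT}. Their calculation applies near the critical particle number. It uses a straight tunneling path, a cubic potential, an order-of-magnitude guess for the mass, and fitted exponents. They also estimated the splitting of degenerate arrangements, which governs macroscopic quantum coherence (MQC).

The instanton method has been taken further for a single condensate. After the variational treatments \cite{Stoof,Ueda,Huepe}, the imaginary-time Gross-Pitaevskii (GP) equation was solved numerically \cite{Freire,Skalski,Marquardt}. Skalski expressed its action as a minimum over paths of densities \cite{Skalski}, and the action used below is the two-component form of his. Recent work includes bounces at fixed charge \cite{Barni}, decay between supersolid patterns \cite{Kirkby}, and the observation of thermal false-vacuum decay in a mixture \cite{Zenesini}. These calculations take the relation between the action and the many-body rate from a formal saddle-point argument.

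For finitely many degrees of freedom, the exponent of the splitting was established by Simon and by Helffer and Sj\"ostrand \cite{Simon,HS}. Less is known when their number diverges. Aida bounded the splitting in a scalar field theory from above \cite{Aida}. Brooks and Di Ges\`u obtained sharp estimates in a model whose ground state is explicit \cite{Brooks}. Yin, Surace, and Lucas bounded lifetimes in lattice systems from below \cite{Yin}. For mean-field bosons, Bogoliubov theory is justified even with several minimizers \cite{Nam}, but it does not resolve exponentially small energies. Rademacher's bounds on the probability of rare fluctuations in the ground state agree to second order in the size of the fluctuation \cite{Rademacher}, whereas tunneling involves fluctuations of finite size.

In this paper we prove matching upper and lower bounds on the exponents of the decay rate and the splitting. To our knowledge this has not been done for an interacting Bose gas in the continuum. The main step is a lower bound on the Green function that has no dimension-dependent constant.

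In Sec.~\ref{form} we define the action and relate the Hamiltonian to the GP energy. In Sec.~\ref{mqt} we determine the wave function under the barrier and deduce the decay rate, its scaling laws, and the splitting. Section~\ref{concl} discusses the scope of the results.

\section{FORMULATION AND STATIONARY STATES}\label{form}

We consider $N_i=n_iN$ bosons of species $i=1,2$, with fixed $n_i>0$ and $n_1+n_2=1$. In units $\hbar=m=\omega=1$, the Hamiltonian is
\begin{align}
H&=H_0+\frac1N\sum_{\alpha<\beta}g_{i_\alpha i_\beta}\,\delta(x_\alpha-x_\beta),\label{H}\\
H_0&=\frac12\sum_\alpha(-\partial_\alpha^2+x_\alpha^2),\nonumber
\end{align}
where $i_\alpha$ is the species of atom $\alpha$. The couplings $g_{ij}\ge0$ correspond to the $U_{ij}$ of Ref.~\cite{KYT} multiplied by the total particle number. They are fixed, or converge, as $N\to\infty$. We write $H[f]=\langle f,Hf\rangle$ for quadratic forms and $C$ for constants independent of $N$. The inequality $|f(0)|^2\le\|f\|\|f'\|$ gives $H_0\le H\le C(H_0+N)$.

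For densities $\rho=(\rho_1,\rho_2)$ with $\int\rho_i=n_i$ and $\psi_i=\sqrt{\rho_i}$, the GP energy per atom is
\begin{equation}
\cE(\rho)=\frac12\int\Big[\sum_i(\psi_i'^2+x^2\rho_i)+\sum_{ij}g_{ij}\rho_i\rho_j\Big]dx.
\end{equation}
The normalized product state $\Phi_\rho$ built from the $\psi_i$ satisfies $H[\Phi_\rho]\le N[1+o(1)]\cE(\rho)$, uniformly in $\rho$.

A configuration $X\in\mathbb R^N$ has the density $\rho^X_i=N^{-1}\sum_{i_\alpha=i}\delta_{x_\alpha}$. We therefore allow $\rho_i$ to be any measure of mass $n_i$ with finite second moment, and set $\cE=\infty$ unless $\psi_i$ belongs to the energy space ${\cal Q}=\{\psi:\psi',x\psi\in L^2\}$. Densities are compared by the transport distances
\begin{equation}
D_p(\rho,\sigma)^p=\min\sum_i\int|x-y|^p\,d\pi_i,\quad p=1,2,
\end{equation}
where $\pi_i$ has marginals $\rho_i$ and $\sigma_i$. We have $D_1\le D_2$ and
\begin{equation}
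D_2(\rho^X,\rho^Y)\le|X-Y|/\sqrt N,\label{lip}
\end{equation}
with equality after an optimal relabeling within each species. Convergence, balls, and Lipschitz continuity refer to $D_1$ unless stated otherwise.

The compact embedding of ${\cal Q}$ in $L^2$ and $L^4$ has three standard consequences. The sets $\{\cE\le R\}$ are compact. The interaction energy is continuous on them. If $\rho^k\to\rho$ and $\cE(\rho^k)\to\cE(\rho)<\infty$, then $\psi^k\to\psi$ in ${\cal Q}$, and hence $D_2(\rho^k,\rho)\to0$.

\subsection{Metastable states and the action}

Along a path $\rho_\tau$, the currents are fixed by $\partial_\tau\rho_i+\partial_xj_i=0$, and the speed in the metric $D_2$ is given by $|\dot\rho|^2=\sum_i\int j_i^2/\rho_i\,dx$ \cite{AGS}. For a potential $U\ge0$ we define
\begin{equation}
d(\rho,\sigma)=\inf\int_0^T\Big[\frac12|\dot\rho|^2+U(\rho_\tau)\Big]d\tau.\label{d}
\end{equation}
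The infimum is over all $T$ and all $D_2$-absolutely continuous paths from $\rho$ to $\sigma$. Optimizing the parametrization turns the integral into $\int\sqrt{2U}|\dot\rho|\,d\tau$. The distance between sets is the infimum over their points.

We call $\rho_m$, of energy $e_m$, metastable if it is an isolated point of $\{\cE\le e_m\}$ and is not a global minimum. By the last property above, isolation holds whenever the Hessian at fixed $N_1,N_2$ is positive definite. This is the criterion tested numerically in Ref.~\cite{KYT}. The region beyond the barrier is the compact set $\Sigma=\{\cE\le e_m\}\setminus\{\rho_m\}$, and the bounce action per atom is
\begin{equation}
B=2d(\rho_m,\Sigma),\qquad U=(\cE-e_m)_+.\label{B}
\end{equation}
It is positive, because every path crosses a shell around $\rho_m$ on which $U$ is bounded away from zero.

We shall need a cheap path between nearby distributions. Let $X,Y$ be random vectors in $\mathbb R^n$ with $\mathbb E|X-Y|^2=n\eta^2$. Suppose that both have densities $P$ with $H_0[\sqrt P]\le Rn$. With an independent standard Gaussian vector $\Xi$ and $0\le t\le1$, follow in turn the laws of
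\begin{gather*}
X+t\sqrt\eta\,\Xi,\qquad(1-t)X+tY+\sqrt\eta\,\Xi,\\
Y+(1-t)\sqrt\eta\,\Xi.
\end{gather*}
The three legs have lengths at most $\sqrt{n\eta}$, $\sqrt n\,\eta$, and $\sqrt{n\eta}$. Since $\int|\nabla\sqrt P|^2$ is convex in $P$, the kinetic energy of a convolution is at most that of either factor. The energies on the legs are thus at most $C_Rn$, $C_Rn/\eta$, and $C_Rn$. Giving the legs the durations $\eta^{1/2}$, $\eta^{3/2}$, and $\eta^{1/2}$, we obtain
\begin{equation}
\int\Big(|\dot P|^2+H_0[\sqrt{P_\tau}]+n\Big)d\tau\le C_R\,n\sqrt\eta.\label{bridge}
\end{equation}

From now on $U=(\cE+W-e)_+$, where $e$ is a constant and $W\ge0$ is a bounded Lipschitz function of $\rho$. Equation (\ref{bridge}) with $n=1$, applied to each species, gives
\begin{equation}
d(\rho,\sigma)\le C_R\,D_2(\rho,\sigma)^{1/2}\quad\text{on }\{\cE\le R\}.\label{holder}
\end{equation}
In particular $B$ is finite.

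\subsection{Stability of the action}

The potential $U$ is infinite at every $\rho^X$, so we approximate it by
\begin{align}
F_k(\rho)&=\min\big\{k,\ \inf_\sigma[U(\sigma)+kD_1(\rho,\sigma)]\big\},\nonumber\\
U_k&=(F_k-1/k)_+.
\end{align}
These bounded Lipschitz functions increase to $U$. Hence $\rho^k\to\rho$ implies $\liminf U_k(\rho^k)\ge U(\rho)$. For $s\le1$ and $k\ge3$, the set $\{U_k\le s\}$ lies within $2/k$ of the compact set $\{U\le s+2/k\}$. Let $d_k\le d$ be the distance (\ref{d}) with potential $U_k$.

Suppose that $Z=\{U=0\}$ is the union of disjoint compact sets $Z_a$ and $Z_b$, of which $Z_b$ may be empty. Let ${\cal C}\supset Z_b$ be closed. We show that
\begin{equation}
\liminf_{k\to\infty}d_k(\rho^k,\sigma^k)\ge d(Z_a,{\cal C})\label{stab}
\end{equation}
whenever $U_k(\rho^k)=0$, $D_1(\rho^k,Z_a)\to0$, and $D_1(\sigma^k,{\cal C})\to0$.

First consider any sequence $\nu^l\to\nu\in Z_a$ with $U(\nu^l)\to0$. We claim that $d(\nu^l,Z_a)\to0$. If $(\cE+W)(\nu)=e$, the energies converge and Eq.~(\ref{holder}) applies. Otherwise, fix $0<t<1$ and form $(1-t)\nu^l+t\nu$. The oscillator energy is convex and the other terms converge, so this mixture has $\cE+W<e$ for large $l$ and lies in $Z_a$. Its $D_2$ distance from $\nu^l$ is $O(t^{1/2})$. Equation (\ref{holder}) and $t\to0$ prove the claim. The same holds for $Z_b$.

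Now take paths from $\rho^k$ to $\sigma^k$ whose $U_k$ actions are at most $S$, along a subsequence. For small $s$ and large $k$, the set $\{U_k\le s\}$ splits into separated parts near $Z_a$ and $Z_b$. Keep the segment from the last visit to the first part until the next visit to the second part, or until the end if there is none. Its duration is at most $S/s$, and on it $D_2(\rho_\tau,\rho_{\tau'})^2\le2S|\tau-\tau'|$.

The initial points have a convergent subsequence, so the first moments along the segments are uniformly integrable. The Arzel\`a-Ascoli theorem gives a limiting path. Its kinetic action is a supremum of sums of $D_2^2/2\Delta\tau$ and is therefore lower semicontinuous. Fatou's lemma applies to the potential term. The limit thus has $U$ action at most $S$. It starts in $\{U\le s\}$ near $Z_a$, and it ends in ${\cal C}$ or in $\{U\le s\}$ near $Z_b$. By the claim, it can be extended to join $Z_a$ to ${\cal C}$ at a cost that vanishes with $s$. This proves Eq.~(\ref{stab}).

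\subsection{Many-body states of low energy}\label{low}

Let $H_W=H+NW(\rho^X)$. Its ground state $\Psi$ on $L^2(\mathbb R^N)$ is unique and positive, hence Bose symmetric. We call its energy $E_0$. For every bounded continuous $F\le\cE+W$,
\begin{equation}
H_W\ge NF(\rho^X)-o(N).\label{op}
\end{equation}

To prove this, we absorb $W$ in $F$. For $b\in C_c^\infty$, expanding $\|f'+bf\|^2\ge0$ gives $-\partial^2\ge b'-b^2$. For a smooth even mollifier $\delta_\ell\ge0$ of width $\ell$, we have $\delta\ge\delta_\ell-C\sqrt\ell(1-\partial^2)$ as forms. With $\eta=C\sqrt\ell<1$, it follows that $H\ge N{\cal G}(\rho^X)-o(N)$, where
\begin{align}
{\cal G}(\rho)={}&\frac12\sum_i\int\big[(1-\eta)(b_i'-b_i^2)+\min(x^2,L)\big]d\rho_i\nonumber\\
&+\frac12\sum_{ij}g_{ij}\iint\delta_\ell(x-y)\,d\rho_i\,d\rho_j-\eta.\label{G}
\end{align}
Each ${\cal G}$ is bounded and continuous, and the supremum over $b_i,L,\ell$ is at least $\cE$ at every point. The set where the trap energy is at most $\sup F$ is compact. Cover it by finitely many balls, on each of which some ${\cal G}$ exceeds $F-\epsilon$. Outside that set the trap alone gives $H\ge NF$.

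We join these bounds with a subordinate Lipschitz partition $\sum_l\chi_l(\rho^X)^2=1$ and the localization formula \cite{CFKS}
\begin{equation}
H_W[f]=\sum_lH_W[\chi_lf]-\frac12\sum_l\|f\nabla\chi_l\|^2.\label{ims}
\end{equation}
The last term is $O(1/N)\|f\|^2$ by Eq.~(\ref{lip}). Since $\epsilon$ is arbitrary, Eq.~(\ref{op}) follows.

Take $e=\min(\cE+W)$, so that $Z$ is the set of minimizers. Equation (\ref{op}) with $F=e+F_1$, together with product trial states, gives $E_0=Ne+o(N)$. It also shows that $\rho^X$ concentrates on $Z$ in any state of energy $Ne+o(N)$.

We say that normalized Bose states $\varphi\ge0$ \emph{condense on} $\rho$ if $\rho^X\to\rho$ in probability and $\limsup H[\varphi]/N\le\cE(\rho)<\infty$. Such states obey
\begin{equation}
\mathbb E\,D_2(\rho^X,\rho)^2\to0.\label{D2}
\end{equation}
Indeed, the bound (\ref{G}) remains valid with the trap omitted on both sides. The limiting mean trap energy is therefore at most that of $\rho$. The mean tails $\mathbb E\int(x^2-L)_+d\rho_i^X$ are then asymptotically small for large $L$, which upgrades $D_1$ convergence to Eq.~(\ref{D2}).

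Equation (\ref{ims}) provides two kinds of examples. Let $\chi$ be a Lipschitz cutoff to a small ball about $\rho$, equal to one near $\rho$. First, $\Phi_\rho$ and $\chi\Phi_\rho/\|\chi\Phi_\rho\|$ condense on $\rho$ if $\cE(\rho)<\infty$. Second, let $Z$ be finite, $\rho\in Z$, and $f\ge0$ a normalized Bose state with $H_W[f]\le E_0+1$. If $\|\chi f\|$ stays away from zero, then $\chi f/\|\chi f\|$ has energy $E_0+O(1)$ and condenses on $\rho$.

\section{EXPONENT OF MACROSCOPIC QUANTUM TUNNELING}\label{mqt}

\subsection{Transport approach}

Lower bounds on wave functions usually confine a path integral to a tube about one trajectory \cite{Carmona,Simon}. In our problem the cost of confinement is of order $N$, as large as the exponent itself. We instead transport a whole probability distribution and follow its relative entropy, a device used by Otto and Villani for transport inequalities \cite{Otto}.

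Let $A=H_W-E_0+1\ge1$. Let $\varphi,\tilde\varphi\ge0$ be normalized states of finite energy, with $\varphi$ locally bounded, and put $G=A^{-1}\varphi$. Since $A[|f|]\le A[f]$, we have $G\ge0$. Factoring out $\exp(\sum_{\alpha<\beta}g_{i_\alpha i_\beta}|x_\alpha-x_\beta|/2N)$ removes the delta functions from the equation $AG=\varphi$ and leaves locally bounded coefficients. Elliptic regularity and the strong maximum principle \cite{GT} show that $G$ is locally Lipschitz and strictly positive. Eigenfunctions are locally Lipschitz for the same reason.

Testing $AG=\varphi$ against $f^2/G$, for real $f\in C_c^\infty$, gives equality in
\begin{equation}
A[f]\ge\frac12\int|\nabla f-f\nabla\ln G|^2+\int\frac{\varphi f^2}{G}.\label{picone}
\end{equation}
By Fatou's lemma the inequality holds for all real $f$ of finite energy. For a probability density $P$ on $\mathbb R^N$, define
\begin{equation}
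{\cal S}(P)=\int P\ln(\sqrt P/G).
\end{equation}
Jensen's inequality and Eq.~(\ref{picone}) yield
\begin{gather}
{\cal S}(\varphi^2)\le\ln\int\varphi^3/G\le\ln A[\varphi],\nonumber\\
\langle\tilde\varphi,G\rangle\ge\exp[-{\cal S}(\tilde\varphi^2)].\label{ends}
\end{gather}

Let $P_\tau$ join $\varphi^2$ to $\tilde\varphi^2$, with $\int(|\dot P|^2+A[\sqrt{P_\tau}])d\tau<\infty$. We use two facts about such curves from Ref.~\cite{AGS}. First, $P_\tau$ is the law of a random absolutely continuous trajectory obeying $\dot X=v_\tau(X)$, where $\int P|v|^2=|\dot P|^2$ (Theorems 8.2.1 and 8.3.1). Second, $\int P\ln P$ is absolutely continuous, with derivative $\int v\cdot\nabla P$ (Secs.~10.1.2 and 10.4).

We differentiate $\ln G$ along the trajectories and average. This is legitimate because Eq.~(\ref{picone}) makes $\int P|\nabla\ln G|^2$ integrable in $\tau$. The initial average is finite because $\int\varphi^3/G$, $\int\varphi G$, and the entropy of $\varphi^2$ are finite. Thus
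\begin{align*}
\frac{d{\cal S}}{d\tau}&=\int\sqrt P\,v\cdot\big(\nabla\sqrt P-\sqrt P\,\nabla\ln G\big)\\
&\le\tfrac12|\dot P|^2+A[\sqrt P].
\end{align*}
With Eq.~(\ref{ends}) we arrive at an inequality valid for every $N$:
\begin{equation}
\langle\tilde\varphi,A^{-1}\varphi\rangle\ge\frac{1}{A[\varphi]}\,e^{-\int(\frac12|\dot P|^2+A[\sqrt{P_\tau}])d\tau}.\label{key}
\end{equation}

Suppose now that $\varphi$ and $\tilde\varphi$ condense on $\rho$ and $\sigma$. Draw $X$ from $\varphi^2$ and $Y$ from $\Phi_\rho^2$ independently. Relabel $Y$ to match $X$ optimally, and then apply one uniformly random relabeling within each species to both. Bose symmetry ensures that both laws are unchanged. By Eq.~(\ref{D2}), $\mathbb E|X-Y|^2=o(N)$. Since $A\le C(H_0+N)$, Eq.~(\ref{bridge}) with $n=N$ joins $\varphi^2$ to $\Phi_\rho^2$ at a cost $o(N)$. We join $\Phi_\sigma^2$ to $\tilde\varphi^2$ in the same way.

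In between we use $P_\tau=\Phi_{\rho_\tau}^2$, where $\rho_\tau$ is any path of finite action. Then $|\dot P|^2\le N|\dot\rho|^2$. The law of large numbers and dominated convergence give $\int A[\Phi_{\rho_\tau}]d\tau\le N\int U\,d\tau+o(N)$. Optimizing the path, we obtain
\begin{equation}
\langle\tilde\varphi,A^{-1}\varphi\rangle\ge e^{-Nd(\rho,\sigma)-o(N)},\label{green}
\end{equation}
where $U=\cE+W-\min(\cE+W)$.

\subsection{Wave function under the barrier}

For the opposite bound we use Agmon's exponential weights \cite{Agmon}. Put $Z_k=\{U_k=0\}$ and $\Theta(X)=N\min\{d_k(Z_k,\rho^X),L\}$. Short $D_2$ geodesics and Eq.~(\ref{lip}) show that $\Theta$ is Lipschitz, with $\frac12|\nabla\Theta|^2\le NU_k(\rho^X)$. For bounded Lipschitz $f$, the eigenvalue equation gives
\begin{equation}
(H_W-E_0)[f\Psi]=\frac12\int|\nabla f|^2\Psi^2.\label{gs}
\end{equation}
Take $f=e^\Theta$ and use Eq.~(\ref{op}) with $F=e+F_k$. Then
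\[
\int[F_k-U_k-o(1)]e^{2\Theta}\Psi^2\le0.
\]
Outside $Z_k$ we have $F_k-U_k=1/k$, and on $Z_k$ we have $\Theta=0$. Letting $L\to\infty$, we find for fixed $k$ and large $N$ that
\begin{equation}
\int e^{2Nd_k(Z_k,\rho^X)}\Psi^2\le2.\label{agmon}
\end{equation}
Equation (\ref{stab}) with $Z_a=Z$ now gives, for closed ${\cal C}$,
\begin{equation}
{\rm Prob}_\Psi(\rho^X\in{\cal C})\le e^{-2Nd(Z,{\cal C})+o(N)}.\label{upper}
\end{equation}

Assume next that $Z$ is finite and that the weight of $\Psi$ near each of its points stays away from zero. This is automatic for a single minimizer. Let ${\cal O}$ be open, and take $\sigma\in{\cal O}$ of finite energy. Such points suffice to compute $d(Z,{\cal O})$, since a path of finite action has finite energy at almost every time.

Let $\varphi$ be the normalized cutoff of $\Psi$ near a point of $Z$, and $\tilde\varphi$ the normalized cutoff of $\Phi_\sigma$ to a ball in ${\cal O}$. Positivity gives $\Psi=A^{-1}\Psi\ge C^{-1}A^{-1}\varphi$. The probability of ${\cal O}$ is at least $\langle\tilde\varphi,\Psi\rangle^2$, so Eq.~(\ref{green}) yields
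\begin{equation}
{\rm Prob}_\Psi(\rho^X\in{\cal O})\ge e^{-2Nd(Z,{\cal O})-o(N)}.\label{lower}
\end{equation}
Equations (\ref{upper}) and (\ref{lower}) form a full large deviation principle for the density, with rate function $2d(Z,\cdot)$.

The same argument bounds the gap $\Delta$ above $E_0$, for any finite $Z$. We work either with all Bose states or, when $W=0$, with those of even parity. A \emph{well} is a point of $Z$ in the first case, and a point together with its mirror image in the second.

Suppose $\Delta\le1$. Split a real first excited state into its positive and negative parts, $\Psi_1=f_+-f_-$, choosing the sign so that $\|f_-\|\le\|f_+\|$. Both parts are nonzero. Testing the eigenvalue equation against them shows that both have mean energy $E_0+\Delta$. Moreover,
\begin{align*}
\langle f_-,A^{-1}f_+\rangle&=\langle f_-,A^{-1}f_-\rangle-\frac{\|f_-\|^2}{1+\Delta}\\
&\le\Delta\|f_-\|\|f_+\|.
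\end{align*}
Along a subsequence, each normalized part has nonvanishing weight near every point of some well. We cut off the two parts near the closest points of their wells, which can only reduce the left side. By Sec.~\ref{low}, Eq.~(\ref{green}) applies, and
\begin{equation}
\Delta\ge e^{-Nd_*-o(N)}.\label{gap}
\end{equation}
Here $d_*$ is the largest distance between two wells, and $d_*=0$ if there is only one.

\subsection{Calculation of the decay rate}

The spectrum of $H$ is discrete, so a decay rate is defined only if the wave that has crossed the barrier is removed. For $0<r<D_1(\rho_m,\Sigma)$, let
\begin{equation}
w(\rho)=[1-D_1(\rho,\Sigma)/r]_+,
\end{equation}
and evolve with $H-i\gamma w(\rho^X)$. This describes a detector that responds when the density comes within $r$ of $\Sigma$. Its strength $\gamma>0$ is arbitrary, subject to $\ln\gamma=o(N)$.

We prepare the metastable state by filling in the region beyond the barrier. With $W=e_mw$, the only minimizer of $\cE+W$ is $\rho_m$. The ground state $\Psi$ of $H_W$ condenses on $\rho_m$ and is our initial state. By Eq.~(\ref{gap}), $\Delta_1=\min(\Delta,1)$ is $e^{-o(N)}$.

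Let $B_r>0$ be defined as in Eq.~(\ref{B}), with $\Sigma$ replaced by its closed $r$ neighborhood. Equation (\ref{stab}), with $U=(\cE-e_m)_+$, $Z_a=\{\rho_m\}$, and $Z_b={\cal C}=\Sigma$, shows that $B_r\to B$ as $r\to0$. The weight $p=\langle\Psi,w\Psi\rangle$ satisfies
\begin{equation}
e^{-NB-o(N)}\le p\le e^{-NB_r+o(N)}.\label{p}
\end{equation}
To see this, note that the filled potential $\cE+W-e_m$ lies between $U$ and $U+e_m$, and equals $U$ where $w=0$. The upper bound follows from Eq.~(\ref{upper}). For the lower bound, stop a nearly optimal path to $\Sigma$ just after $w$ first becomes positive, and apply Eq.~(\ref{lower}) to a small ball about its end point.

Write
\[
K=H-i\gamma w-E_0=H_W-E_0-\zeta w,
\]
where $\zeta=Ne_m+i\gamma$, and let $Q=1-|\Psi\rangle\langle\Psi|$. Put $\kappa=1+iNe_m/\gamma$. For $f\perp\Psi$,
\begin{equation}
{\rm Re}\,\kappa\langle f,Kf\rangle=(H_W-E_0)[f]\ge\Delta_1\|f\|^2.
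\end{equation}
Hence $R(z)=[Q(K-z)Q]^{-1}$ exists on the range of $Q$, and
\begin{equation}
\|R(z)\|\le1/z_0\quad\text{for }|z|\le z_0,\label{res}
\end{equation}
where $z_0=\Delta_1/(2|\kappa|)=e^{-o(N)}$.

We now apply the Feshbach reduction. The vector $\phi=\Psi+\xi$, with $\xi=\zeta R(z)Qw\Psi$, solves $K\phi=z\phi$ precisely when
\begin{equation}
z=-\zeta p-\zeta^2\langle Qw\Psi,R(z)Qw\Psi\rangle.
\end{equation}
For large $N$ we have $2|\zeta|\sqrt p\le z_0$. Since $\|w\Psi\|^2\le p$, the right side then has modulus at most $3z_0/4$. Rouch\'e's theorem gives a root with $|z|<z_0$, and
\begin{equation}
\|\xi\|\le|\zeta|\sqrt p/z_0.\label{xi}
\end{equation}

The width of this eigenvalue is
\begin{equation}
\Gamma=-2\,{\rm Im}\,z=2\gamma\|\sqrt w\,\phi\|^2/\|\phi\|^2.
\end{equation}
Equation (\ref{xi}) gives $\Gamma\le e^{o(N)}p$. For the converse, we must exclude a cancellation between $\Psi$ and $\xi$ in the absorber. Projecting the eigenvalue equation gives $(H_W-E_0-z)\xi=\zeta Qw\phi$. As $|z|\le\Delta_1/2$,
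\[
\sqrt p\le\|\sqrt w\,\phi\|+\|\xi\|\le\Big(1+\frac{2|\zeta|}{\Delta_1}\Big)\|\sqrt w\,\phi\|.
\]
Thus $\Gamma=e^{o(N)}p$. Finally, $e^{-iKt}$ is a contraction, so $\|e^{-iKt}\Psi-e^{-izt}\Psi\|\le2\|\xi\|$ for all $t\ge0$.

We have proved our main result. \emph{For every metastable state, the survival probability obeys, uniformly in $t\ge0$,}
\begin{equation}
|\langle\Psi,e^{-iKt}\Psi\rangle|^2=e^{-\Gamma t}+O\big(e^{-NB_r/2+o(N)}\big),
\end{equation}
\emph{where}
\begin{equation}
e^{-NB-o(N)}\le\Gamma\le e^{-NB_r+o(N)},\quad\lim_{r\to0}B_r=B.\label{main}
\end{equation}
If $r\to0$ sufficiently slowly as $N\to\infty$, then $\Gamma=\exp[-NB+o(N)]$. The exponent does not depend on the strength of the absorber.

Some removal of the escaping wave is essential. Replace $-i\gamma w$ by a real detuning $\lambda w$ with $0\le\lambda\le1$, so that $\zeta=Ne_m-\lambda$. The eigenvalues of $QKQ$ are nondecreasing in $\lambda$. Any one below $\Delta_1/2$ has slope $\langle w\rangle\ge\Delta_1/(2Ne_m)$. Because $H\ge H_0$, their number is at most the number of free Bose states below $E_0+1$. These states are counted by pairs of integer partitions, so there are $e^{O(\sqrt N)}$ of them.

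Equation (\ref{res}) therefore holds with $z_0=e^{-NB_r/4}$, except for a set of $\lambda$ of measure at most $e^{-NB_r/4+o(N)}$. For all other $\lambda$, Eq.~(\ref{xi}) puts $\Psi$ exponentially close to an exact eigenstate. In an isolated trap with a typical detuning, the state survives for all time.

\subsection{Scaling laws near the critical point}

We next evaluate $B$ near a limit of metastability. Let the couplings depend smoothly on a parameter $\delta$, such as $\delta=|1-N/N_c|$ at fixed $U_{ij}$. At $\delta=0$, let $\psi^c>0$ be stationary. Assume that its Hessian at fixed particle numbers is nonnegative, with a single normalized null vector $u=(u_1,u_2)$.

Let $h_i=\frac12(-\partial^2+x^2)+\sum_jg_{ij}\rho_j^c-\mu_i$, so that $h_i\psi_i^c=0$. The soft mode carries the currents $j_i=-2\int_{-\infty}^x\psi_i^cu_i$. Its mass, in the sense of Ref.~\cite{Skalski}, has three equivalent forms:
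\begin{align}
M&=\sum_i\int\frac{j_i^2}{\rho_i^c}\,dx=2\sum_i\langle u_i,h_i^{-1}u_i\rangle\nonumber\\
&=\sup_{\theta_i\in C_c^\infty}\frac{(2\sum_i\int\theta_i\psi_i^cu_i)^2}{\sum_i\int\theta_i'^2\rho_i^c}.\label{mass}
\end{align}
The supremum equals the first form by integration by parts; the derivatives $\theta_i'$ are dense in $L^2(\rho_i^c)$ because $\int dx/\rho_i^c=\infty$. It equals the second because $h_i[\theta_i\psi_i^c]=\frac12\int\theta_i'^2\rho_i^c$. The second form is finite, since $u_i\perp\psi_i^c$.

Choose $\theta$ with $2\sum_i\int\theta_i\psi_i^cu_i=1$ and $\sum_i\int\theta_i'^2\rho_i^c<(1+\epsilon)/M$, and set
\[
q(\rho)=\sum_i\int\theta_i(\rho_i-\rho_i^c).
\]
The Hessian is positive definite at fixed $q$. The implicit function theorem gives a smooth family $\psi_{q,\delta}$ of unique constrained minimizers in a ${\cal Q}$ neighborhood of $\psi^c$, with $\partial_q\psi=u$ at the origin. Call their energy $V(q,\delta)$.

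We treat the two generic ways in which a barrier disappears \cite{GS}. Up to a function of $\delta$ and higher-order terms,
\begin{subequations}
\begin{align}
V&=a\delta\,q-cq^3/6,\label{fold}\\
V&=a\delta\,q^2/2-cq^4/4,\label{fork}
\end{align}
\end{subequations}
where we assume $a,c>0$. The first case is a fold. The second occurs when $\psi^c$ is even and $u$ is odd. We then take $\theta$ odd, which makes $V$ even in $q$.

The coefficients do not depend on $\theta$. At a fold, $a=\partial_\delta\partial_q\cE$ and $c=-\partial_q^3\cE$ along any normalized curve with tangent $u$. In the even case, $a\delta$ is the lowest Hessian eigenvalue to first order, and $-c/4$ is the least quartic coefficient among such curves.

Let $q_m$ be the local minimum of $V$, of energy $e_m$, and let $q_t$ be a turning point. We show that
\begin{equation}
B=[1+o(1)]\,2\int_{q_m}^{q_t}\sqrt{2M(V-e_m)}\,dq\label{red}
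\end{equation}
as $\delta\to0^+$. For the upper bound, use the path $\psi_{q,\delta}$. Its components are ground states of small bounded perturbations of the $h_i$. The second form in Eq.~(\ref{mass}) shows that its squared speed with respect to $q$ tends to $M$.

For the lower bound, there is a small closed ball ${\cal B}$ about $\rho^c$ on which $\cE(\rho)\ge V(q(\rho),\delta)$ for all small $\delta$, with equality only on the family. Otherwise, counterexamples would converge to $\rho^c$ together with their energies. They would then converge in ${\cal Q}$, contradicting the constrained minimality. Shrinking ${\cal B}$ and using the Schwarz inequality, we also have $M\dot q^2\le(1+\epsilon)|\dot\rho|^2$ there. A path that reaches a turning point within ${\cal B}$ thus costs at least $(1+\epsilon)^{-1/2}$ times the integral in Eq.~(\ref{red}).

Any other path to $\Sigma$ leaves ${\cal B}$ first. Either it climbs the rising side of $V$ to a small fixed $|q|=q_0$, or it crosses the outer half of ${\cal B}$ with $|q|\le q_0$. In that region $\cE-e_m$ is bounded away from zero by compactness. Both alternatives cost at least a positive constant independent of $\delta$. Letting $\delta\to0$ and then $\epsilon\to0$ proves Eq.~(\ref{red}).

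Evaluating the integral for Eqs.~(\ref{fold}) and (\ref{fork}) gives, respectively,
\begin{subequations}\label{laws}
\begin{align}
B&=\frac{48}{5}\,\frac{2^{1/4}\sqrt M}{c^{3/4}}\,(a\delta)^{5/4}[1+o(1)],\\
B&=\frac43\,\frac{\sqrt M}{c}\,(a\delta)^{3/2}[1+o(1)].
\end{align}
\end{subequations}
The power $5/4$ is familiar from attractive condensates \cite{Ueda,Huepe}. Here both the powers and the coefficients are exact statements about the many-body exponent.

These laws correct Ref.~\cite{KYT} in two ways. First, parity forbids a cubic potential for an SPS with an odd soft mode, and the generic power is $3/2$. An SBS with $g_{11}\ne g_{22}$ has no such symmetry, and the generic power is $5/4$. The fitted values $1.283$ and $1.537$, respectively, are not the limiting exponents in these cases.

Second, Ref.~\cite{KYT} takes $M$ to be of order one. If the soft mode carries a current $|j_2|\ge j_0$ across an interval $I$, Eq.~(\ref{mass}) gives
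\begin{equation}
M\ge j_0^2\int_I\frac{dx}{\rho_2^c(x)}.\label{heavy}
\end{equation}
This can be very large when $I$ lies inside a domain of species 1, where $\rho_2^c$ is strongly depleted.

\subsection{Macroscopic quantum coherence}

We now take $W=0$ and $U=\cE-\min\cE$, with no absorber. Suppose that there are two wells $Z_a$ and $Z_b$, and that the ground state has nonvanishing weight in both.

For large $k$, the set $Z_k$ splits into neighborhoods $Z_k^a$ and $Z_k^b$ of the wells. By Eq.~(\ref{stab}), their distance $s_k=d_k(Z_k^a,Z_k^b)$ tends to $d(Z_a,Z_b)$. Let $f$ rise linearly from 0 to 1 as $d_k(Z_k^a,\rho^X)$ goes from $s_k/2-\epsilon$ to $s_k/2$, and let it be constant on either side. It respects the symmetry of the sector, and its variance in $\Psi$ stays away from zero.

Where $\nabla f\ne0$, we have $d_k(Z_k,\rho^X)\ge s_k/2-\epsilon$. Equations (\ref{gs}) and (\ref{agmon}), applied to the trial state $(f-\langle f\rangle)\Psi$, give
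\[
\Delta\le C_{k,\epsilon}\,e^{-N(s_k-2\epsilon)}.
\]
This matches Eq.~(\ref{gap}). \emph{The splitting therefore satisfies}
\begin{equation}
\lim_{N\to\infty}\frac1N\ln\Delta=-d(Z_a,Z_b).\label{split}
\end{equation}

If the minimizers are an SBS and its mirror image, parity makes their weights equal. Equation (\ref{split}) then gives the splitting of the two lowest levels of $H$.

The triple well of Ref.~\cite{KYT} occurs at a coupling $g_{12}^*$ where the minimizers are one SPS and two mirror SBSs. These form two wells in the even sector. Assume that their energies cross transversally, that is, $\partial\cE/\partial g_{12}=\int\rho_1\rho_2$ differs between them. For small $\epsilon>0$, all minimizers at $g_{12}^*+\epsilon$ are then near one well, and all those at $g_{12}^*-\epsilon$ are near the other. By Sec.~\ref{low}, the ground state follows them for large $N$.

The weights are continuous in $g_{12}$, so there is a sequence $g_{12}(N)\to g_{12}^*$ along which both tend to $1/2$. Equation (\ref{split}) holds along this sequence, while Eq.~(\ref{gap}) holds along every sequence tending to $g_{12}^*$. The minimum gap of the avoided crossing between the SPS and the SBS is thus $\exp[-Nd(\rho_{\rm SPS},\rho_{\rm SBS})+o(N)]$.

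\section{CONCLUSIONS AND DISCUSSION}\label{concl}

We have obtained the exponents of MQT and MQC from the Hamiltonian (\ref{H}). Both are given by the minimum principle (\ref{d}), for barriers of any height and without assuming that an optimal path exists or is unique. Every trial path of densities gives a rigorous upper bound on the exponent. Near the critical point one collective coordinate becomes exact, with the mass (\ref{mass}) and the scaling laws (\ref{laws}).

The proofs of Eqs.~(\ref{upper}), (\ref{lower}), (\ref{main}), and (\ref{split}) use one dimension only to control the contact interaction. They also apply in three dimensions to pair potentials $v_{ij}({\bf r})/N$ that are bounded, continuous, even, and nonnegative, for which no mollification is needed. They do not cover the three-dimensional dilute limit, where short-range correlations enter the leading energy.

We have not determined the prefactor or the size of the $o(N)$ terms, and we have not treated finite temperatures. In Eqs.~(\ref{laws}), the limit $N\to\infty$ is taken before $\delta\to0$. Which minima the GP functional has at given couplings is an input, for which Ref.~\cite{KYT} provides numerical evidence. We have not evaluated $B$ for the rubidium parameters used there. In view of Eq.~(\ref{heavy}), the predicted window for observing MQT should be recomputed with the correct mass.

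\begin{thebibliography}{99}
\bibitem{KYT} K. Kasamatsu, Y. Yasui, and M. Tsubota, Phys. Rev. A {\bf 64}, 053605 (2001); cond-mat/0103374.
\bibitem{Stoof} H. T. C. Stoof, J. Stat. Phys. {\bf 87}, 1353 (1997).
\bibitem{Ueda} M. Ueda and A. J. Leggett, Phys. Rev. Lett. {\bf 80}, 1576 (1998).
\bibitem{Huepe} C. Huepe, S. M\'etens, G. Dewel, P. Borckmans, and M. E. Brachet, Phys. Rev. Lett. {\bf 82}, 1616 (1999).
\bibitem{Freire} J. A. Freire and D. P. Arovas, cond-mat/9803280.
\bibitem{Skalski} J. Skalski, physics/0111178.
\bibitem{Marquardt} K. Marquardt {\it et al.}, arXiv:1212.1316.
\bibitem{Barni} G. Barni and J. R. Espinosa, arXiv:2606.21653.
\bibitem{Kirkby} W. Kirkby, L. Chomaz, and T. Gasenzer, arXiv:2604.11603.
\bibitem{Zenesini} A. Zenesini {\it et al.}, Nat. Phys. {\bf 20}, 558 (2024).
\bibitem{Simon} B. Simon, Ann. Math. {\bf 120}, 89 (1984).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, Commun. Partial Differ. Equ. {\bf 9}, 337 (1984).
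\bibitem{Aida} S. Aida, arXiv:1104.0486.
\bibitem{Brooks} M. Brooks and G. Di Ges\`u, arXiv:1911.03187.
\bibitem{Yin} C. Yin, F. M. Surace, and A. Lucas, Phys. Rev. X {\bf 15}, 011064 (2025).
\bibitem{Nam} P. T. Nam and R. Seiringer, arXiv:1402.1153.
\bibitem{Rademacher} S. Rademacher, arXiv:2301.00430.
\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. (Birkh\"auser, Basel, 2008).
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\it Schr\"odinger Operators} (Springer, Berlin, 1987).
\bibitem{Carmona} R. Carmona and B. Simon, Commun. Math. Phys. {\bf 80}, 59 (1981).
\bibitem{Otto} F. Otto and C. Villani, J. Funct. Anal. {\bf 173}, 361 (2000).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001), Chaps. 8 and 9.
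\bibitem{Agmon} S. Agmon, {\it Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, Princeton, 1982).
\bibitem{GS} M. Golubitsky and D. G. Schaeffer, {\it Singularities and Groups in Bifurcation Theory}, Vol. I (Springer, New York, 1985).
\end{thebibliography}

\end{document}
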